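\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}
\newcommand{\orr}{\overline{r}}
\newcommand{\os}{\overline{s}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\K}{\mathbf{K}}

\title{Admissibility of $\Pi_2$-Rules from\\ Left-Finitary Interpolation Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
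We give a short syntactic proof of the theorem of Almeida and Ghilardi which reduces admissibility of $\Pi_2$-rules to admissibility of standard rules. The proof encodes a substitution as a set of premises and applies the definition of left-finitary uniform interpolation to that set. The other two interpolation hypotheses of the theorem are not used, and neither is the decidability of the logic. The accompanying results on unification with simple variable restrictions follow from the same lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $\Pi_2$-rule is an inference rule whose premises contain variables that are required to be fresh. The classical examples are Gabbay's irreflexivity rule \cite{Gabbay} and the density rule of Takeuti and Titani \cite{TT}. Admissibility of such rules was studied for modal systems by Bezhanishvili, Carai, Ghilardi and Landi \cite{BCGL}, and for G\"odel logic by Almeida \cite{Almeida}. Almeida and Ghilardi \cite{AG} then proved a general transfer theorem: in a decidable, strongly algebraizable logic with three interpolation properties, admissibility is decidable for $\Pi_2$-rules as soon as it is decidable for standard rules. Their strategy, which we keep, is to replace the premises of a rule by finitely many approximants in which the fresh variables do not occur. The difficulty is to show that this replacement survives substitution. Their proof, the only one known to us, translates the three properties into conditions on finitely presented algebras, shows that the opposite category is $r$-regular, and pulls the approximants back along a substitution by means of images and the Beck--Chevalley condition of \cite{GZ}.

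In this paper we replace all of these steps by one elementary lemma. A substitution $\oq\mapsto\oxi$ makes a formula a theorem exactly when the formula follows from the premises ``$\xi_j$ is equivalent to $q_j$''. These premises contain extra variables, namely those of $\oxi$. Forming the image of the substitution amounts to eliminating them, and this is where \cite{AG} needs Maehara interpolation and right uniform interpolation. But the definition of the approximants already allows extra variables in the premises, so they can stay. Encoding a substitution by equivalences is a familiar device. Its closest earlier use is in \cite[Theorem 3.2 and Lemma 4.5]{BCGL}, where it is combined with a modal deduction theorem to treat Craig interpolants and right uniform interpolants. Our contribution is to notice that for left approximants the device suffices by itself, and proves the theorem of \cite{AG} under fewer hypotheses.

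The paper is organized as follows. Section~\ref{sec:adm} gives the definitions and states the theorem, and Section~\ref{sec:proof} proves it; these two sections rely on no outside result. The later sections are not needed for the proof. Section~\ref{sec:unif} derives the results on unification, Section~\ref{sec:app} gives two examples, one of them outside the scope of \cite{AG}, and Section~\ref{sec:concl} discusses the limits of the argument.

\section{Admissibility of $\Pi_2$-rules and Interpolation}\label{sec:adm}

A \emph{logic} $\vdash$ is a finitary, substitution-invariant consequence relation on the formulas of a functional signature, over a countably infinite set of variables. As in \cite{AG}, the signature contains a constant. We write $\op,\oq,\orr$ for pairwise disjoint finite tuples of distinct variables, and $\oxi,\oeta$ for tuples of formulas. The notation $\Delta(\oq,\orr)$ indicates that all variables of $\Delta$ are among those displayed, and $\Delta(\oxi,\orr)$ is the result of substituting $\oxi$ for $\oq$. For sets of formulas, $\Sigma\vdash\Delta$ means that $\Sigma$ entails every member of $\Delta$.

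\begin{assum}\label{ass}
We fix a logic $\vdash$ and a set of formulas $\Eq(x,y)$ such that, writing $\Eq(\ox,\oy)$ for $\bigcup_j\Eq(x_j,y_j)$, we have
\begin{align}
&\vdash\Eq(x,x), \tag{R}\label{R}\\
\Eq(\ox,\oy)\cup\{\chi(\ox,\oz)\}&\vdash\chi(\oy,\oz)\quad\text{for every formula }\chi(\ox,\oz). \tag{Rep}\label{Rep}
\end{align}
\end{assum}

Logics with such a set are called \emph{equivalential} \cite{Font}. In intermediate logics, and for global consequence in normal modal logics, one takes $\Eq(x,y)=\{x\leftrightarrow y\}$.

The assumption holds in every algebraizable logic. Indeed, algebraizability by a quasivariety $\K$ means that there are a set of equations $\tau(x)$ and a set of formulas $\Eq(x,y)$ such that $\Sigma\vdash\phi$ iff $\tau(\Sigma)\models_{\K}\tau(\phi)$, and such that $\tau(\Eq(x,y))$ is equivalent to $x\approx y$ in $\K$. Under this translation, \eqref{R} says that $x\approx x$, and \eqref{Rep} says that equals may be substituted for equals in $\tau(\chi)$. The logics of \cite{AG} are the \emph{strongly algebraizable} ones, for which $\K$ is a variety.

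\begin{definition}
A \emph{$\Pi_2$-rule} $\forall\orr\,\Delta/^2\psi$ is given by a finite set $\Delta(\oq,\orr)$ and a formula $\psi(\oq)$. An \emph{instance} of it has premises $\Delta(\oxi,\os)$ and conclusion $\psi(\oxi)$, where $\os$ consists of distinct variables not occurring in $\oxi$. If $\orr$ is empty, the rule is \emph{standard} and is written $\Delta/\psi$.\footnote{We allow $\Delta=\emptyset$. This is harmless, since adding a fixed theorem as a premise does not affect admissibility.} A rule is \emph{admissible} if adding its instances as inference steps to a Hilbert system for $\vdash$ produces no new theorems.
\end{definition}

Equivalently, the rule is admissible iff every instance satisfies
\begin{equation}\label{eq:adm}
\vdash\Delta(\oxi,\os)\quad\Longrightarrow\quad\vdash\psi(\oxi).
\end{equation}
For if \eqref{eq:adm} always holds, then by induction every line of a derivation in the enlarged system is a theorem of $\vdash$. If it fails for some instance, then the conclusion of that instance is a new theorem.

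The next notion is due to \cite[Section 2]{AG}.

\begin{definition}\label{def:left}
Let $\Delta(\oq,\orr)$ be finite. A list of finite sets $\Theta_1(\oq),\dots,\Theta_n(\oq)$, with $n\geq0$, is a \emph{family of approximants} of $\Delta$ with respect to $\orr$ if:
\begin{enumerate}
\item[(i)] $\Theta_i\vdash\Delta$ for every $i$;
\item[(ii)] for every $\op$ and every finite $\Sigma(\op,\oq)$ with $\Sigma\vdash\Delta$, there is $i$ with $\Sigma\vdash\Theta_i$.
\end{enumerate}
The logic has \emph{left-finitary uniform deductive interpolation} if such a family always exists. We call the property \emph{effective} if a family can be computed from $\Delta$ and $\orr$.
\end{definition}

Effectiveness is a standing convention of \cite{AG} in statements about decidability. Since $\vdash$ is finitary and $\Delta$ is finite, (i) and (ii) together say that, for every set $\Sigma$ in which no variable of $\orr$ occurs,
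\begin{equation}\label{eq:approx}
\Sigma\vdash\Delta\quad\Longleftrightarrow\quad\Sigma\vdash\Theta_i\ \text{ for some }i.
\end{equation}

We can now state the result.

\begin{theorem}\label{thm:main}
If $\Theta_1,\dots,\Theta_n$ is a family of approximants of $\Delta(\oq,\orr)$, then $\forall\orr\,\Delta/^2\psi$ is admissible iff all the standard rules $\Theta_1/\psi,\dots,\Theta_n/\psi$ are admissible.

Consequently, if $\vdash$ has effective left-finitary uniform deductive interpolation and admissibility of standard rules is decidable, then admissibility of $\Pi_2$-rules is decidable.
\end{theorem}

The main theorem of \cite[Section 2]{AG} is the special case of the second assertion in which $\vdash$ is also decidable and strongly algebraizable, and has the following two properties (here $\Sigma,\Gamma,\Delta$ range over finite sets).
\begin{itemize}
\item \emph{Maehara interpolation}: if $\Sigma(\op,\oq)\cup\Gamma(\oq,\orr)\vdash\Delta(\oq,\orr)$, then some $\Pi(\oq)$ satisfies $\Sigma\vdash\Pi$ and $\Pi\cup\Gamma\vdash\Delta$.
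\item \emph{Right uniform deductive interpolation}: for every $\Sigma(\op,\oq)$, some finite $\Pi(\oq)$ has the same consequences as $\Sigma$ among the formulas containing no variable of $\op$.
\end{itemize}

\section{Approximants under Substitution}\label{sec:proof}

\begin{lemma}\label{lem:key}
Let $\Theta_1,\dots,\Theta_n$ be a family of approximants of $\Delta(\oq,\orr)$, and let $\os$ consist of distinct variables not occurring in $\oxi$. Then
\[
\vdash\Delta(\oxi,\os)\quad\Longleftrightarrow\quad\vdash\Theta_i(\oxi)\ \text{ for some }i.
\]
\end{lemma}

\begin{proof}
Applying a permutation of the variables to $\oxi$ and $\os$ affects neither side. So we may assume that $\os=\orr$ and that no variable of $\oq$ or $\orr$ occurs in $\oxi$. Put $\Sigma=\Eq(\oxi,\oq)$. For every formula $\chi(\oq,\orr)$ we have
\begin{equation}\label{eq:graph}
\vdash\chi(\oxi,\orr)\quad\Longleftrightarrow\quad\Sigma\vdash\chi(\oq,\orr).
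\end{equation}
From left to right, use \eqref{Rep}. From right to left, substitute $\oxi$ for $\oq$ to get $\Eq(\oxi,\oxi)\vdash\chi(\oxi,\orr)$, and use \eqref{R}. Since no variable of $\orr$ occurs in $\Sigma$,
\begin{align*}
\vdash\Delta(\oxi,\orr)
&\quad\Longleftrightarrow\quad\Sigma\vdash\Delta &&\text{by \eqref{eq:graph}}\\
&\quad\Longleftrightarrow\quad\Sigma\vdash\Theta_i\ \text{ for some }i &&\text{by \eqref{eq:approx}}\\
&\quad\Longleftrightarrow\quad\vdash\Theta_i(\oxi)\ \text{ for some }i &&\text{by \eqref{eq:graph}.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:adm} and Lemma~\ref{lem:key}, the rule $\forall\orr\,\Delta/^2\psi$ is admissible iff $\vdash\Theta_i(\oxi)$ implies $\vdash\psi(\oxi)$ for all $i$ and all $\oxi$. By \eqref{eq:adm} again, this says that every $\Theta_i/\psi$ is admissible. To decide admissibility, compute the $\Theta_i$ and test these $n$ standard rules.
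\end{proof}

\section{Unification with Simple Variable Restrictions}\label{sec:unif}

In this section $\vdash$ is algebraizable by a variety $\K$. The sets $\tau$ and $\Eq$ can then be taken finite \cite{Font}, and they translate finite sets of formulas into finite sets of equations, and back, without changing the unifiers. We may therefore state unification problems in terms of formulas.

A \emph{unification problem with simple variable restrictions} (an \emph{svr-problem}) is a finite set $\Delta(\oq,\orr)$. Its unifiers are the substitutions which fix $\orr$, send $\oq$ to a tuple $\oxi$ not containing variables of $\orr$, and satisfy $\vdash\Delta(\oxi,\orr)$. Let $U^{svr}(\Delta)$ be the set of these tuples. For a standard problem $\Theta(\oq)$, let $U(\Theta)$ be the set of tuples $\oxi$ with $\vdash\Theta(\oxi)$. Here too we only take tuples avoiding $\orr$, which costs just a renaming.

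Both sets are preordered by letting $\oxi\leq\oeta$ if $\K\models\oxi\approx\theta(\oeta)$ for some substitution $\theta$. Requiring $\theta$ to fix $\orr$ makes no difference, because these variables do not occur in $\oeta$. A \emph{basis} is a set of unifiers such that every unifier lies below one of them. Unification is \emph{finitary} if every problem has a finite basis, and \emph{unitary} if every problem has a basis with at most one element.

\begin{corollary}\label{cor:unif}
If $\Theta_1,\dots,\Theta_n$ is a family of approximants of $\Delta(\oq,\orr)$, then
\[
U^{svr}(\Delta)=U(\Theta_1)\cup\dots\cup U(\Theta_n)
\]
as preordered sets. Hence, if $\vdash$ has left-finitary uniform deductive interpolation:
\begin{enumerate}
\item if standard unification is finitary, so is svr-unification;
\item if standard unification is unitary and one can always take $n\leq1$, then svr-unification is unitary;
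\item if standard unifiability is decidable and approximants are computable, then svr-unifiability is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
The equality is Lemma~\ref{lem:key} with $\os=\orr$. It shows that a union of bases for the $\Theta_i$ is a basis for $\Delta$, and that $\Delta$ has a unifier iff some $\Theta_i$ has one.
\end{proof}

\subsection{The Algebraic Form of the Hypotheses}

The corresponding statements in \cite[Section 5]{AG} assume that $\K$ is coherent, has transferable injections (IT), and has $\forall$-factorizations. We check that Corollary~\ref{cor:unif} covers this formulation as well.

A $\forall$-factorization of the algebra presented by $\Delta(\oq,\orr)$ is a finite list of finitely presented quotients of the free algebra on $\oq$. In terms of their presentations $\Theta_i(\oq)$, its two defining conditions are (i) of Definition~\ref{def:left} and the case of (ii) in which $\op$ is empty. The gap is closed by ordinary \emph{deductive interpolation}: whenever $\Sigma(\op,\oq)\vdash\Delta(\oq,\orr)$ with $\Sigma,\Delta$ finite, some $\Pi(\oq)$ satisfies $\Sigma\vdash\Pi$ and $\Pi\vdash\Delta$.

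\begin{proposition}\label{prop:nop}
If $\vdash$ has deductive interpolation, then condition \textup{(ii)} follows from its special case in which $\op$ is empty.
\end{proposition}

\begin{proof}
Given $\Sigma(\op,\oq)\vdash\Delta$, take an interpolant $\Pi(\oq)$, which we may assume finite since $\vdash$ is finitary. The special case gives $\Pi\vdash\Theta_i$ for some $i$, and so $\Sigma\vdash\Theta_i$.
\end{proof}

Deductive interpolation is the case $\Gamma=\emptyset$ of Maehara interpolation, and it also follows directly from (IT), as we recall in the Appendix. Thus under (IT) every $\forall$-factorization gives a family of approximants. Coherence is not needed.

\section{Applications}\label{sec:app}

\subsection*{A Rule with Two Approximants}

The last sentence of the proof of the main theorem in \cite[Section 5]{AG} asks for \emph{one} of the rules $\Theta_i/\psi$ to be admissible. This slip does not affect the decidability statement, but the following example shows that all of them are needed. The formula comes from \cite[Example 4.5]{GMT} and is also used in \cite[Section 6]{AG}.

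\begin{example}
In the $\{\top,\wedge,\to\}$-fragment of intuitionistic logic, let
\[
\Delta=\{((x\to z)\wedge(y\to z))\to z\}.
\]
Both $x$ and $y$ entail $\Delta$. Suppose that $\Sigma\vdash\Delta$ and that $z$ does not occur in $\Sigma$. Substituting $x\vee y$ for $z$ shows that $\Sigma$ entails $x\vee y$ in full intuitionistic logic. By Harrop's theorem \cite{Harrop}, disjunction-free premises which entail a disjunction entail one of the disjuncts. So $\{x\},\{y\}$ is a family of approximants with respect to $z$. The rule $x/x$ is admissible and $y/x$ is not, hence $\forall z\,\Delta/^2x$ is not admissible.
\end{example}

\subsection*{The Logic of Groups}

Let $\Sigma\vdash\phi$ mean that, in groups, the equations $\gamma\approx e$ for $\gamma\in\Sigma$ entail $\phi\approx e$. This logic is strongly algebraizable, with $\Eq(x,y)=\{xy^{-1}\}$, but three of the hypotheses of \cite{AG} fail for it. Consequence from finite sets is undecidable, since it is the word problem for finitely presented groups \cite[Chapter IV]{LS}. Right uniform deductive interpolation fails by \cite[Example 3.6]{GMT}. Maehara interpolation fails for
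\[
\Sigma=\{pq_1p^{-1}q_2^{-1}\},\qquad\Gamma=\{q_1\},\qquad\Delta=\{q_2\}.
\]
Indeed, $\Sigma$ presents the free group on $p,q_1$, in which $q_1$ and $q_2=pq_1p^{-1}$ satisfy no nontrivial relation. An interpolant $\Pi(q_1,q_2)$ would thus consist of theorems, whereas $q_1\nvdash q_2$.

\begin{proposition}
The logic of groups has effective left-finitary uniform deductive interpolation, and admissibility of its standard rules is decidable. Hence Theorem~\ref{thm:main} applies to it.
\end{proposition}

\begin{proof}
Write a formula $w(\oq,\orr)$ as a word $u_0t_1u_1\cdots t_ku_k$, where each $u_j$ is a possibly empty word in $\oq$, and each $t_j$ is a variable of $\orr$ or its inverse. We compute a family of approximants of $\{w\}$ by recursion on $k$. If $k=0$, take the single set $\{w\}$.

Let $k>0$. Let $J$ be the set of $j$ such that $1\leq j<k$ and $t_{j+1}=t_j^{-1}$, and for $j\in J$ let $w_j$ be $w$ with $t_ju_jt_{j+1}$ deleted. For finite $\Sigma(\op,\oq)$, we have $\Sigma\vdash w$ iff $w$ is trivial in the free product of $G=\langle\op,\oq\mid\Sigma\rangle$ with the free group on $\orr$. A nonempty alternating product of nontrivial elements of the two factors is nontrivial \cite[Chapter IV]{LS}, so $w$ can be trivial only if $u_j$ is trivial in $G$ for some $j\in J$. Therefore
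\[
\Sigma\vdash w\quad\Longleftrightarrow\quad\Sigma\vdash\{u_j,w_j\}\ \text{ for some }j\in J.
\]
So we take the sets $\{u_j\}\cup\Theta$, where $j\in J$ and $\Theta$ belongs to the family of $\{w_j\}$. For a finite set of formulas, take all unions obtained by choosing one approximant for each formula.

A standard rule is admissible iff the corresponding quasi-equation holds in the free group of countable rank. This is equivalent to its holding in the free group of rank two, as each of these groups embeds in the other. The universal theory of the latter is decidable \cite{Makanin}.
\end{proof}

The point of this example is that Theorem~\ref{thm:main} is strictly more general than the theorem of \cite{AG}, even among strongly algebraizable logics. We claim no novelty for the resulting decidability statement about free groups, which can also be derived from \cite{DGH}.

\section{Conclusions and Further Work}\label{sec:concl}

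The reduction of $\Pi_2$-rules to standard rules rests on reflexivity, replacement and the definition of approximants. Assumption~\ref{ass} cannot simply be omitted from it. Consider the logic with a constant $\bot$ and a ternary connective $f$, whose only axiom is $f(x,x,z)$ and whose only rule is $\bot/x$. A set not containing the variable $r$ entails $f(q_1,q_2,r)$ iff $\bot$ belongs to it, so $\{\bot\}$ alone forms a family of approximants. The rule $\bot/\bot$ is admissible. However, $\forall r\,f(q_1,q_2,r)/^2\bot$ is not, since $f(p,p,r)$ is a theorem and $\bot$ is not.

The first assertion of Theorem~\ref{thm:main} concerns one rule at a time. It can therefore be used in logics without uniform interpolation, for those rules whose premises do have approximants. It says nothing about the remaining rules, and in particular it does not settle the question about $\mathsf{S4}$ raised in \cite{AG}.

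\appendix
\section{Transferable Injections and Interpolation}

For completeness we prove the known fact used after Proposition~\ref{prop:nop}; see \cite{MMT} for sharper statements. A variety has (IT) if, for every homomorphism $f\colon A\to B$ and every embedding $g\colon A\to C$ in it, there are a member $D$, a homomorphism $h\colon C\to D$ and an embedding $h'\colon B\to D$ with $h\circ g=h'\circ f$.

\begin{proposition}
If $\vdash$ is algebraizable by a variety $\K$ with \textup{(IT)}, then $\vdash$ has deductive interpolation.
\end{proposition}

\begin{proof}
Let $\Sigma(\op,\oq)\vdash\Delta(\oq,\orr)$, and let $\Pi$ be the set of all consequences of $\Sigma$ in the variables $\oq$. Consider the algebras of $\K$ with presentations
\[
A=\langle\oq\mid\tau(\Pi)\rangle,\qquad B=\langle\oq,\orr\mid\tau(\Pi)\rangle,\qquad C=\langle\op,\oq\mid\tau(\Sigma)\rangle,
\]
and the canonical maps $f\colon A\to B$ and $g\colon A\to C$. If $\alpha(\oq)=\beta(\oq)$ in $C$, then $\Eq(\alpha,\beta)\subseteq\Pi$, so $g$ is an embedding. Take $h,h'$ as in (IT). They agree on $\oq$, so together they assign values in $D$ to $\op,\oq,\orr$. This assignment satisfies $\tau(\Sigma)$, hence $\tau(\Delta)$. Since $h'$ is injective, the generators of $B$ satisfy $\tau(\Delta)$, which means that $\Pi\vdash\Delta$.
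\end{proof}

\begin{thebibliography}{99}

\bibitem{Almeida} R.~N. Almeida, \emph{$\Pi_2$-rule systems and inductive classes of G\"odel algebras}, Annals of Pure and Applied Logic \textbf{176}(4) (2025). arXiv:2311.07189.

\bibitem{AG} R.~N. Almeida and S.~Ghilardi, \emph{Unification with simple variable restrictions and admissibility of $\Pi_2$-rules}, in: Advances in Modal Logic \textbf{15}, College Publications, 2024, pp.~79--100. References are to arXiv:2406.03265.

\bibitem{BCGL} N.~Bezhanishvili, L.~Carai, S.~Ghilardi and L.~Landi, \emph{Admissibility of $\Pi_2$-inference rules: interpolation, model completion, and contact algebras}, Annals of Pure and Applied Logic \textbf{174} (2023). References are to arXiv:2201.06076.

\bibitem{DGH} V.~Diekert, C.~Guti\'errez and C.~Hagenah, \emph{The existential theory of equations with rational constraints in free groups is PSPACE-complete}, Information and Computation \textbf{202} (2005), pp.~105--140.

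\bibitem{Font} J.~M. Font, \emph{Abstract Algebraic Logic: An Introductory Textbook}, College Publications, 2016.

\bibitem{Gabbay} D.~M. Gabbay, \emph{An irreflexivity lemma with applications to axiomatizations of conditions on tense frames}, in: Aspects of Philosophical Logic, Reidel, 1981, pp.~67--89.

\bibitem{GZ} S.~Ghilardi and M.~Zawadowski, \emph{Sheaves, Games, and Model Completions}, Kluwer, 2002.

\bibitem{GMT} S.~J. van Gool, G.~Metcalfe and C.~Tsinakis, \emph{Uniform interpolation and compact congruences}, Annals of Pure and Applied Logic \textbf{168} (2017), pp.~1927--1948.

\bibitem{Harrop} R.~Harrop, \emph{Concerning formulas of the types $A\to B\vee C$, $A\to(Ex)B(x)$ in intuitionistic formal systems}, Journal of Symbolic Logic \textbf{25} (1960), pp.~27--32.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Makanin} G.~S. Makanin, \emph{Decidability of the universal and positive theories of a free group}, Mathematics of the USSR-Izvestiya \textbf{25} (1985), pp.~75--88.

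\bibitem{MMT} G.~Metcalfe, F.~Montagna and C.~Tsinakis, \emph{Amalgamation and interpolation in ordered algebras}, Journal of Algebra \textbf{402} (2014), pp.~21--82.

\bibitem{TT} G.~Takeuti and S.~Titani, \emph{Intuitionistic fuzzy logic and intuitionistic fuzzy set theory}, Journal of Symbolic Logic \textbf{49} (1984), pp.~851--866.

\end{thebibliography}

\end{document}
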